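\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sca}[2]{\langle #1|#2\rangle}
\begin{document}
\begin{center}
{\large\bf Arbitrary polarization switching by multisoliton collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{center}
\parbox{0.8\textwidth}
{\small{\bf Abstract.} Polarization switching is analysed for any number of
colliding Manakov solitons. It is proved that any subset of the solitons can
be prepared so as to emerge with prescribed polarizations, and the subsets for
which the preparation is always unique are determined. The largest possible
rotation of one polarization is found in closed form. It is also proved that
$M+1$ control solitons of fixed amplitudes and velocities can switch $M$ signal
solitons from arbitrary initial to arbitrary final polarizations, exactly and
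simultaneously. This number of controls is within one of the minimum, and
their energy can be made arbitrarily close to its lower bound.}
\end{center}
\medskip

For a suitable birefringence, the envelopes of a polarized pulse in a
nonlinear fiber obey~\cite{Menyuk} the integrable Manakov
system~\cite{Manakov}
\begin{equation}
i\ket{q}_z+\frac12\ket{q}_{\tau\tau}+\sca{q}{q}\,\ket{q}=0 .
\label{man}
\end{equation}
The column $\ket{q}$ collects the mode envelopes, $z$ is the propagation
distance and $\tau$ is the retarded time. A fiber has $n=2$ modes, but we allow
any $n\ge2$ unless stated otherwise. A soliton of Eq.~(\ref{man}) has the form
\begin{equation}
\ket{q}=2\eta\,
\frac{\exp\left(-2i[\xi\tau+(\xi^2-\eta^2)z]\right)}
{\cosh\left(2\eta[\tau-\tau_0+2\xi z]\right)}\,\ket{\theta},
\qquad \sca{\theta}{\theta}=1 .
\label{sol}
\end{equation}
Its velocity $-2\xi$ and energy $4\eta>0$ are fixed by the spectral parameter
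$k=\xi+i\eta$. By the polarization we mean the vector $\ket{\theta}$ up to a
phase, i.e., a point of $\mathbb{CP}^{n-1}$ or, equivalently, the projector
$P=P(\theta)=\ket{\theta}\bra{\theta}$. The sign $\sim$ will stand for
equality of vectors up to a nonzero factor, and $\ket{e_1},\ket{e_2}$ for the
first two pure modes.

We first recall the collision laws. Consider $N$ solitons with
$\xi_1<\dots<\xi_N$, and label their parameters at $z\to\mp\infty$ by the
superscripts $\mp$. Every choice of the incoming solitons is realized by an
$N$-soliton solution. The outgoing polarizations are obtained by reversing the
order of the solitons through $N(N-1)/2$ collisions of neighbours, and the
result does not depend on the sequence of these
collisions~\cite{Tsuchida,APT,CZ} (for the asymptotic stability of
multisolitons see Ref.~\cite{HLS}). In the collision of solitons $j<l$ the
polarizations become~\cite{Manakov}\footnote{We use the conventions of
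Ref.~\cite{CZ}. The formulas of Ref.~\cite{Shch} correspond to the complex
conjugate vectors.}
\begin{equation}
\begin{aligned}
\ket{\tilde\theta_j}&\sim
\Bigl({\rm I}+\frac{2i\eta_l}{\bar k_l-\bar k_j}P_l\Bigr)\ket{\theta_j}
=\chi_l(\bar k_j)\ket{\theta_j},\\
\ket{\tilde\theta_l}&\sim
\Bigl({\rm I}+\frac{2i\eta_j}{k_l-k_j}P_j\Bigr)\ket{\theta_l}
=\chi_j(k_l)^{-1}\ket{\theta_l},
\end{aligned}
\label{pair}
\end{equation}
where $\chi_j(k)={\rm I}-2i\eta_jP_j/(k-\bar k_j)$. This law is equivalent to
the identity $\chi_l\chi_j=\tilde\chi_j\tilde\chi_l$~\cite{APT,CZ}, so that
for the whole collision
\begin{equation}
\chi_N^-(k)\cdots\chi_1^-(k)=\chi_1^+(k)\cdots\chi_N^+(k).
\label{refac}
\end{equation}
The terms of order $1/k$ give a conservation law, which holds in each pair
collision as well:
\begin{equation}
\sum_j\eta_jP_j^-=\sum_j\eta_jP_j^+ .
\label{cons}
\end{equation}
The two matrices in Eq.~(\ref{pair}) have the determinants
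$(k_l-\bar k_j)/(\bar k_l-\bar k_j)$ and $(k_l-\bar k_j)/(k_l-k_j)$, which are
finite and nonzero for $\xi_j\ne\xi_l$. Hence a pair collision is real
analytic in the polarizations and the spectral parameters as long as the two
velocities differ, even where an amplitude vanishes.

Switching of a soliton between the modes was noticed in the two-soliton
solution by Radhakrishnan, Lakshmanan and Hietarinta~\cite{RLH}.
Shchesnovich~\cite{Shch} proved that it can be complete. He solved
Eq.~(\ref{pair}) for the incoming state in which one of two solitons has to be
prepared in order to leave in a pure mode. Later work was directed mostly at
logic. Jakubowski, Steiglitz and Squier~\cite{JSS} wrote Eq.~(\ref{pair}) as a
linear fractional map, designed sequences of operator solitons, and observed
that the action of a soliton is undone by a similar one of the orthogonal
polarization. Steiglitz~\cite{St1} showed that time-gated networks of
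collisions are computationally universal. Within a single multisoliton
solution, restoration of a state~\cite{KL} and particular gates, with one or
two outputs of a four-soliton collision assigned~\cite{VKML,VKL}, have been
constructed. To our knowledge, three general questions have not been answered.
Can an arbitrary group of solitons be switched in one collision? How far can a
polarization be turned? How many auxiliary solitons are needed when both the
initial and the final states of the group are prescribed? They are treated in
statements (A), (B) and (C) below.

We begin with the problem of preparation. Let $S$ be a subset of
$\{1,\dots,N\}$. Prescribe the outgoing polarizations of the solitons $j\in S$
(the targets) and the incoming polarizations of the solitons $j\notin S$. The
unknowns are the incoming polarizations for $j\in S$. Ref.~\cite{Shch} deals
with $N=2$, $S=\{2\}$.

\medskip
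\noindent(A) {\it The problem of preparation has a solution for all $N$ and
$S$, all spectral parameters and all prescribed polarizations. For almost all
targets the number of solutions is finite and odd. The solution is unique for
all spectral parameters and all prescribed polarizations if and only if
$S=\{1,\dots,m\}$ or $S=\{m+1,\dots,N\}$ with some $0\le m\le N$.}
\medskip

To prove existence, fix the incoming polarizations outside $S$. Let $F$ be the
map that sends the incoming polarizations of the solitons in $S$ to their
outgoing ones. It is a smooth map of the compact connected manifold
$(\mathbb{CP}^{n-1})^{|S|}$ into itself. Replace every $\eta_j$ by
$\sigma\eta_j$, $0\le\sigma\le1$. The velocities remain distinct, so this is a
smooth homotopy, and at $\sigma=0$ all matrices in Eq.~(\ref{pair}) are equal
to ${\rm I}$. Thus $F$ has degree one. Such a map is onto, and each of its
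regular values has a finite odd number of preimages. By Sard's theorem almost
all values are regular~\cite{Milnor}.

For $S=\{1,\dots,m\}$ the solution can be written down. Equating the ranges of
the residues of the two sides of Eq.~(\ref{refac}) at $k=\bar k_j$, we get a
form of Manakov's $N$-soliton relations~\cite{Manakov}:
\begin{equation}
\ket{\theta_j^-}\sim
\Bigl[(\chi_{j+1}^-)^{-1}\cdots(\chi_N^-)^{-1}\,
\chi_1^+\cdots\chi_{j-1}^+\Bigr]_{k=\bar k_j}\ket{\theta_j^+}.
\label{rec}
\end{equation}
If these are used in the order $j=m,m-1,\dots,1$, each right-hand side
contains only known quantities. Hence the solution is unique. Further, the
symmetry $q(\tau,z)\to\bar q(-\tau,-z)$ of Eq.~(\ref{man}) preserves all
$k_j$, conjugates the polarizations, and interchanges the incoming and
outgoing solitons. It turns the problem for $S$ into that for the complement
of $S$, which settles the case $S=\{m+1,\dots,N\}$.

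For the other subsets uniqueness is destroyed by the following regime. Put
\begin{equation}
k_1=-1+i,\quad k_2=2i,\quad k_3=1+i,\qquad
\ket{\theta_1^-}=\ket{\theta_3^-}=\binom10,\quad
\ket{\theta_2^-}\sim\binom1\omega,
\label{ex}
\end{equation}
where $|\omega|=1$ (for $n>2$ the remaining modes stay empty). In the
collision of solitons 1 and 2 the two coefficients in Eq.~(\ref{pair}) are
$-2+2i$ and $1+i$. In the subsequent collision of 1 and 3, the coefficient in
the formula for soliton 3 is $i$. These collisions give
$$
\ket{\tilde\theta_1}\sim\binom{1}{(1+i)\omega},\quad
\ket{\tilde\theta_2}\sim\binom{2+i}{\omega},\quad\mbox{and then}\quad
\ket{\tilde\theta_3}\sim\binom{1+2i}{-\omega}.
$$
In the last collision, that of 2 and 3, the coefficient for soliton 2 is
$1+i$, and
\begin{equation}
\ket{\theta_2^+}\sim\binom{2+i}{\omega}
+(1+i)\,\frac{3-3i}{6}\binom{1+2i}{-\omega}=\binom{3+3i}{0}.
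\label{ex2}
\end{equation}
So a soliton equally divided between the modes is completely switched into the
first mode {\it whatever the phase difference of its components}. Nothing of
this kind occurs for two solitons, where the prepared state is
unique.\footnote{A related effect, multistability in closed cycles of
colliding beams, was found numerically in Ref.~\cite{St2}.}

To carry this over to any $N$ we need nonuniqueness that survives a
perturbation. Let $f$ be the map $\theta_2^-\mapsto\theta_2^+$ of
$\mathbb{CP}^1$, with the other data as in Eq.~(\ref{ex}). It commutes with
the phase rotations ${\rm diag}(1,e^{i\phi})$. Therefore the outgoing fraction
$Y$ of the energy of soliton 2 in the second mode depends only on the incoming
fraction $y$. The function $Y(y)$ is continuous on $[0,1]$ and analytic on
$(0,1)$. Collisions of parallel or orthogonal solitons change no polarization,
so $Y(0)=0$ and $Y(1)=1$, while $Y(1/2)=0$ by Eq.~(\ref{ex2}). Being analytic,
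$Y$ does not vanish identically on $(0,1/2)$, and it takes each small positive
value at least three times. By the phase symmetry, an open set of targets has
at least three preimages under $f$. Choose a regular value $t$ in this set.

Now let $S$ be of neither form listed in (A). Passing to the complement if
necessary, we can find $a<b<c$ with $b\in S$ and $a,c\notin S$. Give these
three solitons the spectral parameters (\ref{ex}), and prescribe
$\theta_a^-=\theta_c^-=e_1$, $\theta_b^+=t$. Give the other solitons any
velocities consistent with the ordering, any prescribed polarizations in the
first two modes, and $\eta_j=\sigma$. At $\sigma=0$ they act on no soliton.
Then $F$ takes the triangular form $\theta_b^+=f(\theta_b^-)$,
$\ket{\theta_j^+}\sim L_j(\theta_b^-)\ket{\theta_j^-}$ for
$j\in S\setminus\{b\}$, with invertible matrices $L_j$. There are thus at
least three solutions with a nonzero Jacobian. By the implicit function
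theorem they persist for small $\sigma>0$. This proves (A).

In (A) the initial states of the switched solitons are at our disposal. Suppose
next that the initial state of a soliton is given, and that only its partners
can be prepared. We measure the change of polarization by the angle
$\angle(s,t)=\arccos|\sca{s}{t}|$ between unit vectors. This is the
Fubini--Study distance, and for $n=2$ it is half the angle on the Poincar\'e
sphere.

\medskip
\noindent(B) {\it The incoming polarizations of the other $N-1$ solitons can be
chosen so that soliton $j$ is switched from $\ket{s}$ to $\ket{t}$ if and only
if}
\begin{equation}
\angle(s,t)\le\Delta_j\equiv\sum_{l\ne j}\delta_{jl},\qquad
\delta_{jl}=\arcsin\frac{2\eta_l}{|k_j-k_l|+|k_j-\bar k_l|}.
\label{depth}
\end{equation}

Consider first one pair collision. For both $j<l$ and $j>l$, Eq.~(\ref{pair})
multiplies the current state $\ket{\theta}$ of soliton $j$ by
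${\rm I}+(\lambda-1)P_l$, where
$$
|\lambda|=\frac{|k_j-\bar k_l|}{|k_j-k_l|},\qquad
|\lambda-1|=\frac{2\eta_l}{|k_j-k_l|}.
$$
Write $\ket{\theta_l}\sim\sqrt{x}\,\ket{\theta}+\sqrt{1-x}\,\ket{v}$, where
$0\le x\le1$ and $\ket{v}$ is any unit vector orthogonal to $\ket{\theta}$.
Soliton $j$ emerges in the state
\begin{equation}
[1+(\lambda-1)x]\,\ket{\theta}+(\lambda-1)\sqrt{x(1-x)}\,\ket{v}.
\label{out}
\end{equation}
The squared norm of this vector is $1-x+|\lambda|^2x$. Rearranging it, we find
for the angle of rotation $\alpha$
\begin{equation}
\sin^2\alpha=\frac{|\lambda-1|^2\,x(1-x)}
{(1+|\lambda|)^2\,x(1-x)+(1-x-|\lambda|x)^2}.
\label{angle}
\end{equation}
Hence $\sin\alpha\le|\lambda-1|/(1+|\lambda|)=\sin\delta_{jl}$. As $x$ goes
from $0$ to $1/(1+|\lambda|)$, the angle takes every value in
$[0,\delta_{jl}]$. Since $\ket{v}$, including its phase, is arbitrary,
Eq.~(\ref{out}) yields precisely the polarizations within the distance
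$\delta_{jl}$ of $\ket{\theta}$. The necessity of condition (\ref{depth}) now
follows from the triangle inequality.

For the sufficiency we must allow for the collisions of the partners with one
another. Divide a shortest geodesic from $s$ to $t$ into consecutive arcs of
lengths at most $\delta_{jl}$, in the order $l=j+1,\dots,N,j-1,\dots,1$.
Equations (\ref{out}) and (\ref{angle}) give a polarization that soliton $l$
should have on meeting soliton $j$ in order to move it along the corresponding
arc. Arrange the collisions as follows. First $j$ crosses $j+1,\dots,N$. Then
each of the solitons $l=j-1,\dots,1$ in turn crosses $j+1,\dots,N$ and after
them $j,j-1,\dots,l+1$. The collisions among $j+1,\dots,N$ come last. A soliton
$l>j$ meets $j$ in its incoming state, which we choose as required. A soliton
$l<j$ meets $j$ in the state $G_l\ket{\theta_l^-}$, where the invertible matrix
$G_l$ depends only on $\theta^-_{l+1},\dots,\theta^-_N$. Inverting these
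matrices we obtain $\theta_{j-1}^-,\dots,\theta_1^-$ one after another, and (B)
is proved.

In particular, the largest fraction of its energy that a soliton launched in
one mode can transfer to another mode is $\sin^2\min(\Delta_j,\pi/2)$. As
$\xi_j\ne\xi_l$, we always have $\delta_{jl}<\pi/2$. A single partner therefore
never converts a polarization into an orthogonal one, whereas two partners can.
For instance, for three solitons with a common $\eta$ and
$\xi_3-\xi_2=\xi_2-\xi_1=d$, the middle one can be so converted if and only if
$d\le\eta/\sqrt2$.

We now turn to the most demanding problem, in which both the initial and the
final polarizations of $M$ signal solitons are prescribed. Statement (B) cannot
be applied to the signals one by one, because the signals scatter each other
and every control soliton acts on all of them.

\medskip
\noindent(C) {\it Let $n=2$, and let the signals have any spectral parameters
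$k_1,\dots,k_M$ with $\xi_1<\dots<\xi_M$. Take any $k_*=\xi_*+i\eta_*$ with
$\xi_*>\xi_M$, $\eta_*>0$. There is $\varepsilon_0>0$, depending only on
$k_1,\dots,k_M,k_*$, such that for each $0<\varepsilon<\varepsilon_0$ the $M+1$
control solitons with the parameters
\begin{equation}
k_1+\varepsilon,\ \dots,\ k_M+\varepsilon,\ k_*
\label{controls}
\end{equation}
have the following property. For all unit vectors $\ket{s_j}$, $\ket{t_j}$,
$j=1,\dots,M$, the incoming polarizations of the controls can be chosen so that
every signal $j$, entering with the polarization $s_j$, leaves exactly with the
polarization $t_j$.}
\medskip

Call the soliton with the parameter $k_j+\varepsilon$ the companion of signal
$j$, and take $\varepsilon$ smaller than all gaps between
$\xi_1,\dots,\xi_M,\xi_*$. The proof combines two facts. One is the
observation of Ref.~\cite{JSS} that two equal solitons with orthogonal
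polarizations have no net effect on a third. The other is that a deviation from
orthogonality of order $\varepsilon$ is enough to rotate a signal and its
companion by a finite angle.

Let each signal collide first with its own companion. Complete $\ket{s_j}$ to
an orthonormal basis by $\ket{s_j^\perp}$, and send the companion in with the
polarization
\begin{equation}
\ket{p_j}\sim\ket{s_j^\perp}+\bar w_j\ket{s_j},\qquad
w_j=\frac{\varepsilon u_j}{2i\eta_j},
\label{comp}
\end{equation}
where $u=(u_1,\dots,u_M)\in\mathbb{C}^M$ is to be found. The coefficient in
Eq.~(\ref{pair}) equals $2i\eta_j/\varepsilon$, so the signal passes into the
state
\begin{equation}
\ket{a_j}\sim\ket{s_j}+\frac{u_j}{1+|w_j|^2}
\left(\ket{s_j^\perp}+\bar w_j\ket{s_j}\right).
\label{aj}
\end{equation}
The right-hand side never vanishes. By Eq.~(\ref{cons}) the projector of the
companion becomes $P(s_j)+P(p_j)-P(a_j)$. Both polarizations are smooth in
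$\varepsilon$ up to and including $\varepsilon=0$. All the remaining collisions
involve velocities that stay distinct at $\varepsilon=0$. Consequently, the
outgoing polarizations $\theta_j^+$ of the signals are smooth, for small
$\varepsilon\ge0$, in $\varepsilon$, ${\rm Re}\,u$, ${\rm Im}\,u$, the bases
$(s_j,s_j^\perp)$ and the incoming state $\ket{r}$ of the soliton $k_*$.

Let us evaluate them at $\varepsilon=0$. Then
$\ket{a_j}\sim\ket{s_j}+u_j\ket{s_j^\perp}$, and the companion has the
projector ${\rm I}-P(a_j)$. We say that two neighbouring solitons with the same
spectral parameter $k_j$ form a neutral pair if their projectors add up to
${\rm I}$. For such a pair
\begin{equation}
\Bigl({\rm I}-\frac{2i\eta_j}{k-\bar k_j}P\Bigr)
\Bigl({\rm I}-\frac{2i\eta_j}{k-\bar k_j}({\rm I}-P)\Bigr)
=\frac{k-k_j}{k-\bar k_j}\,{\rm I}.
\label{neutral}
\end{equation}
By Eqs.~(\ref{pair}) and (\ref{neutral}), a soliton that crosses both members
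of a neutral pair, from either side, recovers its polarization. The members
themselves may be rotated, but by Eq.~(\ref{cons}) the pair remains neutral.

When two neutral pairs cross, none of the four polarizations changes. Indeed,
denote the solitons from left to right by $A,B,C,D$. The collisions can be
ordered as $BC,BD,AC,AD$. Then $B$ and $A$ in turn cross a neutral pair and are
unchanged. The two middle collisions involve different solitons and can be
interchanged. In the new order $C$ and $D$ in turn cross a neutral pair, so
they are unchanged too.

After the collisions with the companions, let the soliton $k_*$ cross the pairs
$M,\dots,1$, and then let the pairs cross one another. The soliton $k_*$
reaches each pair with the polarization $r$. It meets the signal before the
companion, since the two have already exchanged places. It follows that at
$\varepsilon=0$ the signals decouple:
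\begin{equation}
T_j\ket{\theta_j^+}\sim\ket{s_j}+u_j\ket{s_j^\perp},\qquad
T_j\equiv\chi_*(\bar k_j)^{-1}
={\rm I}+\frac{2i\eta_*}{\bar k_j-k_*}\ket{r}\bra{r}.
\label{limit}
\end{equation}
In this limit the targets are reached for
\begin{equation}
u_j=u_j^0\equiv\frac{\bra{s_j^\perp}T_j\ket{t_j}}{\bra{s_j}T_j\ket{t_j}},
\label{u0}
\end{equation}
provided that none of the denominators
$$
d_j(r)=\sca{s_j}{t_j}+\frac{2i\eta_*}{\bar k_j-k_*}\sca{s_j}{r}\sca{r}{t_j}
$$
vanishes. The soliton $k_*$ serves only to secure this. Each $d_j$ is real
analytic on the sphere of unit vectors $\ket{r}$. It is not constant, because
its last term vanishes for $r=s_j^\perp$ but not for an $r$ orthogonal to
neither $s_j$ nor $t_j$. Its zeros therefore form a set of measure zero, and
some $r$ makes all $d_j$ nonzero. So $\max_r\min_j|d_j(r)|$ is a positive
continuous function on the compact set of all $(s_j,t_j)$, and it is bounded
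below by some $\gamma>0$. Let $\mathcal K$ be the compact set of all
collections $(s_j,s_j^\perp,t_j,r)$ with $\min_j|d_j(r)|\ge\gamma$. Every
choice of the initial and final states occurs in $\mathcal K$, and on
$\mathcal K$ we have $\|u^0\|\equiv\max_j|u_j^0|\le R$ with a constant $R$.

It remains to pass to $\varepsilon>0$. Define
\begin{equation}
\Psi_j(u,\varepsilon)=
\frac{\bra{s_j^\perp}T_j\ket{\theta_j^+}}{\bra{s_j}T_j\ket{\theta_j^+}}-u_j .
\label{psi}
\end{equation}
By Eq.~(\ref{limit}), at $\varepsilon=0$ the denominators are nonzero and
$\Psi\equiv0$. By compactness, $\Psi$ is defined and smooth on the polydisc
$\|u\|\le R+1$ for all data in $\mathcal K$ and all $\varepsilon$ in some
interval $[0,\varepsilon_1]$. Both $\Psi$ and its derivatives in
${\rm Re}\,u$, ${\rm Im}\,u$ vanish at $\varepsilon=0$. Hence there is a
constant $C$, the same for all of $\mathcal K$, such that on this polydisc
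$$
\|\Psi(u,\varepsilon)\|\le C\varepsilon,\qquad
\|\Psi(u,\varepsilon)-\Psi(u',\varepsilon)\|\le C\varepsilon\,\|u-u'\| .
$$
For $0<\varepsilon<\varepsilon_0\equiv\min(\varepsilon_1,1/C)$ the map
\begin{equation}
u\mapsto u^0-\Psi(u,\varepsilon)
\label{iter}
\end{equation}
is a contraction of the polydisc into itself. At its fixed point the fractions
in Eqs.~(\ref{u0}) and (\ref{psi}) coincide. As $T_j$ is invertible, this means
that $\ket{\theta_j^+}\sim\ket{t_j}$ for all $j$, and (C) is proved. The
iterations of the map (\ref{iter}) converge geometrically to the exact
parameters of the controls. To first order, the companions are to be prepared
in the states
\begin{equation}
\ket{p_j}\sim\ket{s_j^\perp}
+\frac{i\varepsilon}{2\eta_j}\,\overline{u_j^0}\,\ket{s_j}+O(\varepsilon^2).
\label{prepared}
\end{equation}

Finally, let us compare the controls (\ref{controls}) with any other set of $K$
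controls with fixed spectral parameters. For given $s_j$ the attainable targets
form a smooth image of $(\mathbb{CP}^1)^K$ in $(\mathbb{CP}^1)^M$. For $K<M$
this image has measure zero, so at least $M$ controls are necessary. Moreover,
$M$ controls suffice if conversion to a nearly orthogonal state is not
required. To see this, fix $\alpha_0<\pi/2$, omit the soliton $k_*$, and repeat
the proof with $T_j={\rm I}$ and $\gamma=\cos\alpha_0$. For small $\varepsilon$
the $M$ companions alone then realize all switchings with
$\angle(s_j,t_j)\le\alpha_0$. For unrestricted switching and $M=1$, statement
(B) shows that the additional control is indispensable. For $M\ge2$ we have not
decided whether $M$ controls with specially tuned parameters can suffice.

As for the energy, suppose that some controls, labelled by $c$, switch all the
signals from $e_1$ to $e_2$. The second diagonal entry of Eq.~(\ref{cons}) is
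\begin{equation}
\sum_c\eta_c|\sca{e_2}{\theta_c^-}|^2
=\sum_{j=1}^M\eta_j+\sum_c\eta_c|\sca{e_2}{\theta_c^+}|^2 ,
\label{energy}
\end{equation}
whence $\sum_c\eta_c\ge\sum_j\eta_j$. Equality would force all controls to
enter in the mode $e_2$. Any two solitons would then be parallel or orthogonal,
and nothing would be switched. The controls must thus carry strictly more
energy than the signals. The controls (\ref{controls}) exceed this bound by
$4\eta_*$, which can be taken as small as desired. The energy of the signals is
therefore the exact infimum of the energy needed for arbitrary switching.

Thus, complete switching is available for any group of solitons in any
multisoliton collision of the Manakov system, the rotation of a single
polarization obeys the sharp bound (\ref{depth}), and $M+1$ controls rewrite
the polarizations of $M$ signals at will. In a logic element this allows a
whole register of vector solitons to be set from one known state to any other
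in a single collision. The polarizations of the controls depend on both states.
The dependence on the initial state cannot be avoided, since by (A) fixed
controls produce every output from some input. Note also that a small
$\varepsilon$ means a long collision and a precise setting of the states
(\ref{prepared}), and that we have not estimated $\varepsilon_0$ explicitly.

\end{document}
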